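\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\rc}{\mathrm c}
\newcommand{\rlc}{\mathrm{lc}}
\newcommand{\rC}{\mathrm C}
\newcommand{\rLC}{\mathrm{LC}}
\newcommand{\rGC}{\mathrm{GC}}
\newcommand{\rGLC}{\mathrm{GLC}}
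\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Conductor divisors via Taylor expansions]{Semi-continuity of conductor divisors via Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Teyssier that, in a smooth family in positive characteristic, the conductor divisor and the logarithmic conductor divisor of an \'etale sheaf are lower semi-continuous. Both conductors are read off from the pole orders of the Taylor coefficients of finitely many algebraic functions, and these coefficients commute with restriction to a fiber. From ramification theory we use only the definition and the first properties of the filtrations of Abbes and Saito. The argument treats the two divisors and all relative dimensions at once, over any irreducible noetherian base of characteristic $p$.
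\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{}\label{curves}
Consider a smooth separated relative curve $X$ over an excellent noetherian scheme $S$, and a closed subscheme $D\subset X$ that is finite and flat over $S$. Fix a finite field $\Lambda$ whose characteristic is invertible on $S$. A locally constant constructible sheaf $\sF$ of $\Lambda$-modules of constant rank on $X-D$ has a Swan conductor at every point of a geometric fiber $D_{\bar s}$. The basic result on the variation of these numbers is the theorem of Deligne and Laumon.

\begin{theorem}[{\cite[2.1.1]{La}}]
In the situation of \ref{curves}, the function
\[
s\longmapsto\sum_{x\in D_{\bar s}}\bigl(\mathrm{sw}_x(\sF|_{X_{\bar s}-D_{\bar s}})+\mathrm{rank}\,\sF\bigr)
\]
on $S$ is constructible and lower semi-continuous.
\end{theorem}

This article concerns the analogue in which the Swan conductor is replaced by the largest slope and the fibers have arbitrary dimension.

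\subsection{}
Fix a prime $p$, and from now on let $\Lambda$ have characteristic different from $p$. Let $K$ be a henselian discrete valuation field of characteristic $p$. Its absolute Galois group $G_K$ is also that of its completion, so it carries the ramification filtration $(G^r_K)$ and the logarithmic ramification filtration $(G^r_{K,\log})$ of Abbes and Saito. Both are decreasing and left continuous, with rational jumps \cite[3.8, 3.16]{AS}. The groups $G_K^{1+}$ and $G^{0+}_{K,\log}$ equal the wild inertia group, and $G_K^{r+1}\subseteq G^r_{K,\log}$ for $r>0$ \cite[3.7, 3.15]{AS}.

\subsection{}
Let $M\neq0$ be a finite $\Lambda$-module with a continuous action of $G_K$. Its largest slopes for the two filtrations are its \emph{conductor} $\rc_K(M)$ and its \emph{logarithmic conductor} $\rlc_K(M)$. In other words, these are the rational numbers $\rc_K(M)\geq1$ and $\rlc_K(M)\geq0$ such that
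\begin{equation}\label{defcond}
\begin{aligned}
G^r_K\text{ acts trivially on }M&\iff r>\rc_K(M)&&(r\in\mathbb Q_{>1}),\\
G^r_{K,\log}\text{ acts trivially on }M&\iff r>\rlc_K(M)&&(r\in\mathbb Q_{>0}).
\end{aligned}
\end{equation}
For $M=0$ we set both equal to $0$. The inclusion $G_K^{r+1}\subseteq G^r_{K,\log}$ gives
\begin{equation}\label{clc}
\rc_K(M)\leq\rlc_K(M)+1.
\end{equation}

\subsection{}
Let $Y$ be smooth over a field $\kappa$ of characteristic $p$, and let $E$ be a reduced divisor on $Y$ whose irreducible components $E_\nu$ are generically smooth over $\kappa$. Let $\sG$ be a locally constant constructible sheaf of $\Lambda$-modules on $Y-E$, and write $j:Y-E\to Y$ for the inclusion. For each $\nu$, take a generic point of $E_{\nu,\bar\kappa}$, where $\bar\kappa$ is an algebraic closure of $\kappa$, and let $K_\nu$ be the fraction field of the strict henselization of $Y_{\bar\kappa}$ at that point. The \emph{conductor divisor} and the \emph{logarithmic conductor divisor}
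\[
\rC_Y(j_!\sG)=\sum_\nu\rc_{K_\nu}(\sG|_{K_\nu})\cdot E_\nu,\qquad
\rLC_Y(j_!\sG)=\sum_\nu\rlc_{K_\nu}(\sG|_{K_\nu})\cdot E_\nu
\]
are independent of these choices.

\subsection{}
Hu and Yang \cite{HY} and Hu \cite{H19} extended the theorem of Deligne and Laumon to total dimension divisors and Swan divisors in higher relative dimension. For the largest slope, the model is Andr\'e's theorem on Poincar\'e--Katz ranks of meromorphic connections \cite[Corollaire 6.1.3]{An}. Hu proved its \'etale counterpart for relative curves in characteristic $p$ \cite[Theorem 7.2]{H23}. Hu and Teyssier \cite{HT} then reached arbitrary relative dimension, over a base of finite type over a perfect field. Our purpose is to give a simpler proof of their theorem.

\subsection{}\label{setting}
Let $S$ be an irreducible noetherian $\mathbb F_p$-scheme with generic point $\eta$, and let $f:X\to S$ be smooth of finite type. Let $D=\sum_{i\in I}D_i$ be a finite sum of relative effective Cartier divisors, each irreducible and smooth over $S$. It is understood that their supports are distinct, so that $D_\eta$ is reduced with irreducible components $D_{i,\eta}$. Write $j:U=X-D\to X$ for the inclusion, and $\rho_s:X_s\to X$ for the fiber over $s\in S$.

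Let $\sF$ be a locally constant constructible sheaf of $\Lambda$-modules on $U$. Denote by $\rc_i$ and $\rlc_i$ the coefficients of $D_{i,\eta}$ in $\rC_{X_\eta}(\rho_\eta^*j_!\sF)$ and in $\rLC_{X_\eta}(\rho_\eta^*j_!\sF)$. The \emph{generic conductor divisor} and the \emph{generic logarithmic conductor divisor} are
\[
\rGC_f(j_!\sF)=\sum_{i\in I}\rc_i\cdot D_i,\qquad \rGLC_f(j_!\sF)=\sum_{i\in I}\rlc_i\cdot D_i.
\]

\begin{theorem}[{cf. \cite[Theorem 1.8]{HT}}]\label{main}
In the situation of \ref{setting}, every point $s\in S$ satisfies
\begin{itemize}\itemsep=0.2cm
\item[(i)] $\rho_s^*(\rGC_f(j_!\sF))\geq\rC_{X_s}(\rho_s^*j_!\sF)$;
\item[(ii)] $\rho_s^*(\rGLC_f(j_!\sF)+D)\geq\rLC_{X_s}(\rho_s^*j_!\sF)+(D_s)_{\red}$.
\end{itemize}
Moreover, there is a dense open subset $V\subseteq S$ such that {\rm(i)} and {\rm(ii)} are equalities for all $s\in V$.
\end{theorem}

The theorem of Hu and Teyssier is the case where $S$ is of finite type over a perfect field and $f$ is separated.

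\begin{remark}
The proof in \cite{HT} reduces to Hu's theorem on relative curves. The reduction uses alterations, Beilinson's singular support \cite{Be}, Saito's results on restriction to transversal curves \cite{S17} and the pull-back inequality of \cite{H23}. Part (ii) requires a second argument, with tame covers of large degree and the Hasse--Arf theorem of \cite{X}.

None of these results is used here, and relative curves play no special role. We view $\sF$ as a finite \'etale cover of $U$, and expand finitely many functions on this cover in Taylor series along the fibers of $f$. A conductor then measures a radius of convergence (Proposition \ref{criterion}). If the functions are integral over $\sO_X$, their Taylor series are bounded by $1$ where they converge. So the conductor is the least $\gamma\geq1$ (or $\gamma\geq0$ in the logarithmic case) such that, for all $N$, the coefficients of degree $N$ have poles of order at most $\gamma N$ (Lemma \ref{formula}). Such bounds pass from the generic fiber to every fiber, which gives the two inequalities. For the generic equality, an elementary lemma on algebraic power series (Lemma \ref{gap}) shows that divergence is detected by finitely many coefficients.
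\end{remark}

\subsection{}
Several of these ideas have precedents. That ramification is measured by the splitting of a cover over a polydisc is due to Abbes and Saito; see \cite{AS} and \cite[\S1]{S09}. Proposition \ref{criterion} restates this in terms of Taylor series, and we claim no novelty for it. We derive it from the original definition, by a characteristic $p$ version of Xiao's comparison between Abbes--Saito spaces and thickening spaces \cite[\S4.3]{X}. Kedlaya \cite{Ke} and Xiao \cite{X} compute conductors from the growth of iterated derivations on $p$-adic differential modules. For $p$-adic differential equations, Baldassarri and Di Vizio \cite{BDV} deduce a semi-continuity of the radius of convergence from the Dwork--Robba bounds on Taylor coefficients; Lemma \ref{formula}(2) plays the part of those bounds here. Finally, in (ii) we treat one component of $D$ logarithmically and the others non-logarithmically, as Hu and Teyssier do in \cite[Proposition 5.5]{HT}.

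\section{Notation}

\subsection{}\label{places}
In the situation of \ref{setting}, a \emph{place} over $s\in S$ is a generic point $\xi$ of $D_{\bar s}$, where $\bar s$ is the spectrum of an algebraic closure of $k(s)$. Its \emph{center} is its image in $X$. The centers of the places over $s$ are exactly the generic points of $D_s$. Let $K_\xi$ be the fraction field of the strict henselization of $X_{\bar s}$ at $\xi$, and $\Omega_\xi$ the completion of an algebraic closure of $K_\xi$. Its valuation $v_\xi$ is normalized by $v_\xi(K_\xi^\times)=\mathbb Z$. We write $\rc_\xi$ and $\rlc_\xi$ for the two conductors of $\sF|_{K_\xi}$.

Let $I(\xi)$ be the set of $i\in I$ such that $D_i$ contains the center of $\xi$. Since $D_{i,\bar s}$ is reduced, a local equation of $D_i$ has valuation $1$ at $\xi$ if $i\in I(\xi)$, and valuation $0$ otherwise. Comparing coefficients, we see that (i) and (ii) of Theorem \ref{main} say that
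\begin{equation}\label{goal}
\rc_\xi\leq\sum_{i\in I(\xi)}\rc_i\qquad\text{and}\qquad\rlc_\xi+1\leq\sum_{i\in I(\xi)}(\rlc_i+1)
\end{equation}
for every place $\xi$ over $s$. The same translation holds for the equalities.

\subsection{}\label{tate}
Let $\Omega$ be an algebraically closed field, complete for a valuation $v$ with value group $\mathbb Q$, and let $T=(T_1,\dots,T_n)$. For $r\in\mathbb Q$ we put
\[
\cT_r=\Bigl\{F=\sum_\alpha a_\alpha T^\alpha\in\Omega[[T]]\ :\ v(a_\alpha)+r|\alpha|\to\infty\text{ as }|\alpha|\to\infty\Bigr\}.
\]
This is the affinoid algebra of the closed polydisc $\{v(T_i)\geq r\}$. By Gauss's lemma, $v_r(F)=\min_\alpha(v(a_\alpha)+r|\alpha|)$ is a valuation on $\cT_r$. We write $F_N$ for the homogeneous part of degree $N$ of a power series $F$.

\section{Preliminaries on power series}

\subsection{}\label{lifting}
Let $C$ be a formally \'etale algebra over a ring $P$; for instance, one obtained by \'etale extensions, localizations and strict henselizations. If a $P$-algebra $Q$ is separated and complete with respect to an ideal $\mathfrak a$, then every $P$-homomorphism $C\to Q/\mathfrak a$ lifts uniquely to a $P$-homomorphism $C\to Q$.

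\subsection{}\label{taylor}
Let $R$ be a ring, let $C$ be formally \'etale over $R[x]=R[x_1,\dots,x_n]$, and fix $\theta\in\{1,x_1\}$. By \ref{lifting}, there is a unique $R$-algebra homomorphism
\[
\tau:C\longrightarrow C[[T]],\qquad\tau(b)=\sum_\alpha\partial_\alpha(b)\,T^\alpha,
\]
such that $\partial_0(b)=b$ for all $b$ and
\[
\tau(x_1)=x_1+\theta T_1,\qquad\tau(x_i)=x_i+T_i\quad(i\geq2).
\]
We call it the \emph{Taylor expansion}. By uniqueness, the maps $\partial_\alpha$ commute with every homomorphism $C\to C'$ of such algebras that lies over a change of coefficients $R[x]\to R'[x]$. For a homomorphism $\sigma:C\to\Omega$, we put $\tau_\sigma(b)=\sum_\alpha\sigma(\partial_\alpha b)T^\alpha\in\Omega[[T]]$.

\begin{lemma}\label{gap}
Let $F\in\cT_r$ satisfy $\Phi(T,F)=0$ for some non-zero $\Phi\in\Omega[T,Z]$ of total degree at most $d$. Let $N_0\geq1$ and $N>dN_0$ be integers with $F_N\neq0$. Then there is an integer $N'$ such that
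\[
N_0<N'\leq dN_0\qquad\text{and}\qquad v_r(F_{N'})<v_r(F_N).
\]
\end{lemma}

\begin{proof}
After rescaling $T$, we may assume $r=0$. Put $P=F_0+\dots+F_{N_0}$. Necessarily $d\geq1$, so $N>N_0$ and $F\neq P$. Write $F=P+aH$ with $a\in\Omega^\times$ and $v_0(H)=0$. Then $H$ is a root of $\Phi(T,P+aZ)$, a non-zero polynomial of degree at most $dN_0$ in $T$. Let $\Psi$ be a scalar multiple of this polynomial whose coefficients have minimal valuation $0$.

Reducing modulo the maximal ideal, we get $\overline\Psi(T,\overline H)=0$ with $\overline\Psi\neq0$ and $\overline H\neq0$. Here $\overline H$ is a \emph{polynomial}, because $H\in\cT_0$. It therefore divides the lowest non-zero coefficient of $\overline\Psi$, viewed as a polynomial in $Z$. Hence $N'=\deg\overline H$ is at most $dN_0$. Also $N'>N_0$, because $H$ has no terms of degree $\leq N_0$. Since $N>N'$, we obtain $v_0(F_{N'})=v(a)<v_0(F_N)$.
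\end{proof}

\section{Complements in ramification theory}

\subsection{}\label{local}
In this section, $\kappa$ is an algebraically closed field of characteristic $p$, and $\sO_K$ is the strict henselization of an \'etale $\kappa[x_1,\dots,x_n]$-algebra at a prime of height one. Let $K$ be its fraction field, $\pi$ a uniformizer, and $\Omega$ the completion of an algebraic closure of $K$, with $v(\pi)=1$. For $r\in\mathbb Q$, we write $\pi^r$ for an element of $\Omega$ of valuation $r$. We fix $\theta\in\{1,x_1\}$, assume that we are in one of the following two cases, and define $G^r$ and $r_0$ accordingly:
\begin{itemize}\itemsep=0.1cm
\item the \emph{non-logarithmic case}: $\theta\in\sO_K^\times$, $G^r=G^r_K$, $r_0=1$;
\item the \emph{logarithmic case}: $\theta=x_1=\pi$, $G^r=G^r_{K,\log}$, $r_0=0$.
\end{itemize}
Let $r>r_0$ be rational. Then $\tau(\sO_K)\subseteq\sO_K[[T]]\subseteq\cT_r$. In both cases $v_r(\tau(\pi)/\pi-1)\geq r-r_0>0$, so $\tau(\pi)$ is a unit of $\cT_r$. Therefore
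\begin{equation}\label{base}
\tau(K)\subseteq\cT_r,\qquad\text{and}\qquad v_r(\tau(a))\geq0\ \text{ for all }a\in\sO_K.
\end{equation}

\subsection{}\label{ASdef}
We recall how $G^r$ is defined. Let $L/K$ be a finite separable extension with ramification index $e$. Choose generators $y=(y_1,\dots,y_l)$ of the $\sO_K$-algebra $\sO_L$ such that $y_1$ is a uniformizer. Let $J\subset\sO_K[Y_1,\dots,Y_l]$ be the ideal of relations, and choose $g\in\sO_K[Y]$ with $g(y)=y_1^e/\pi$. Let $\cX^r$ be the affinoid subdomain of the closed unit polydisc over $\Omega$ defined by
\begin{equation}\label{AS1}
v(Q(Y))\geq r\quad\text{for all }Q\in J
\end{equation}
and, in the logarithmic case, by the further condition
\begin{equation}\label{AS2}
v(Y_1^e-\pi g(Y))\geq r+1.
\end{equation}
Then, whatever the choices,
\begin{equation}\label{pi0}
\pi_0(\cX^r)\simeq\Hom_K(L,\Omega)/G^r.
\end{equation}
See \cite[\S3.1 and Remark 3.5]{AS} and, for the logarithmic case, \cite[\S3.2 and Remark 3.13]{AS} with $P=\{1\}$. The field is complete in \cite{AS}, but completing $K$ changes neither side of \eqref{pi0}.

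\begin{proposition}\label{criterion}
Let $L$ be a finite \'etale $K$-algebra and $r>r_0$ a rational number. Then $G^r$ acts trivially on $\Hom_K(L,\Omega)$ if and only if $\tau_\sigma(L)\subseteq\cT_r$ for every $\sigma\in\Hom_K(L,\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $L$ is a field. By \eqref{base}, we can form
\[
\cW=\Spm(L\otimes_{K,\tau}\cT_r).
\]
It is a finite \'etale cover of the polydisc $\Spm\cT_r$, with fiber $\Hom_K(L,\Omega)$ over the origin. A section through $\sigma$ is a homomorphism $L\to\cT_r$ that extends $\tau|_K$ and has constant term $\sigma$. By \ref{lifting}, the only such homomorphism with values in $\Omega[[T]]$ is $\tau_\sigma$. So the convergence condition says that the cover $\cW$ is trivial, that is, that it has $[L:K]$ connected components. By \eqref{pi0}, it now suffices to show that $\cW\simeq\cX^r$ for suitable generators $y$.

\smallskip
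\emph{Step 1: the generators.} Spreading $L$ out and normalizing, we see that $\sO_L$ is the strict henselization of a normal $\kappa$-variety of dimension $n$ at a point $\zeta$ of codimension one. Let $y_1$ be a uniformizer at $\zeta$. Let $y_2,\dots,y_n$ lift a separating transcendence basis of $\kappa(\zeta)$ over the perfect field $\kappa$. The map $y$ to $\mathbb A^n_\kappa$ is \'etale at $\zeta$, so $\sO_L$ is formally \'etale over $\kappa[y]$. The residue field of $L$ is separable algebraic over $\kappa(\bar y_2,\dots,\bar y_n)$, and purely inseparable over the residue field of $K$. Hence it is generated over the latter by $\bar y_2,\dots,\bar y_n$. Since $y_1$ is a uniformizer, Nakayama's lemma gives $\sO_L=\sO_K[y]$.

Both $\cW$ and $\cX^r$ are reduced affinoids. It is therefore enough to identify, functorially, their points with values in a reduced affinoid $\Omega$-algebra $\cC$. The subring $\cC^\circ$ of functions bounded by $1$ is integrally closed in $\cC$, and it is $\pi$-adically separated and complete \cite[6.2.4/1]{BGR}. Let $\cH(\cC)$ be the set of $\kappa$-algebra homomorphisms $\psi:\sO_L\to\cC^\circ$ such that
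\begin{itemize}\itemsep=0.1cm
\item[(a)] $\psi(a)\equiv a\pmod{\pi^r\cC^\circ}$ for all $a\in\sO_K$;
\item[(b)] $\psi(x_1)\equiv x_1\pmod{\theta\pi^r\cC^\circ}$.
\end{itemize}
In the non-logarithmic case, (b) follows from (a).

\smallskip
\emph{Step 2: $\cW(\cC)=\cH(\cC)$.} A point of $\cW(\cC)$ consists of a tuple $t\in(\pi^r\cC^\circ)^n$ and a homomorphism $\psi:L\to\cC$ with $\psi(a)=\tau(a)(t)$ for $a\in K$. Such a $\psi$ maps $\sO_K$, and hence $\sO_L$, into $\cC^\circ$, and it satisfies (a) and (b). Conversely, let $\psi\in\cH(\cC)$. By (a) and (b), there is a unique $t\in(\pi^r\cC^\circ)^n$ with $\psi(x_i)=\tau(x_i)(t)$ for all $i$. The homomorphisms $\psi$ and $a\mapsto\tau(a)(t)$ from $\sO_K$ to $\cC^\circ$ agree on $\kappa[x]$ and agree modulo $\pi^r$. By \ref{lifting} they are equal. In particular $\psi(\pi)$ is invertible in $\cC$, so $\psi$ extends uniquely to $L$.

\smallskip
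\emph{Step 3: $\cH(\cC)=\cX^r(\cC)$.} A tuple $y'\in(\cC^\circ)^n$ satisfies \eqref{AS1} exactly when $y\mapsto y'$ defines an $\sO_K$-algebra homomorphism $\sO_L\to\cC^\circ/\pi^r\cC^\circ$. By Step 1 and \ref{lifting}, this homomorphism lifts uniquely to a $\kappa$-algebra homomorphism $\psi:\sO_L\to\cC^\circ$ with $\psi(y)=y'$. Thus $\psi\mapsto\psi(y)$ is a bijection from the homomorphisms satisfying (a) to the tuples satisfying \eqref{AS1}. This settles the non-logarithmic case. In the logarithmic case, put $\varepsilon=y_1^e/\pi\in\sO_L^\times$. By (a) we have $\psi(\varepsilon)\equiv g(y')\pmod{\pi^r\cC^\circ}$, whence
\[
(y'_1)^e-\pi g(y')\equiv(\psi(\pi)-\pi)\,\psi(\varepsilon)\pmod{\pi^{r+1}\cC^\circ}.
\]
As $\psi(\varepsilon)$ is a unit of $\cC^\circ$, condition \eqref{AS2} is equivalent to (b).
\end{proof}

\section{Proof of the main theorem}

\subsection{}\label{chart}
We return to \ref{setting} and \ref{places}. Base change to $S_{\red}$ does not affect the fibers, so we assume that $S$ is integral. The $D_i$ are then integral.

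Let $z\in D$, and let $D_1,\dots,D_m$ be the components through $z$, numbered in any order. A \emph{chart} at $z$ is an affine open neighborhood $\Spec A$ of $z$, lying over an affine open subset $\Spec R$ of $S$, with the following properties:
\begin{itemize}\itemsep=0.1cm
\item it meets no other component of $D$, and each $D_i$ $(1\leq i\leq m)$ is defined on it by an element $h_i\in A$;
\item $A$ is a domain;
\item $A$ is \'etale over $R[x_1,\dots,x_n]$, with $x_1=h_1$.
\end{itemize}
Charts exist. Indeed, the noetherian local ring $\sO_{X,z}$ is a domain, because its quotient by the non-zero-divisor $h_1$ is one. The coordinates exist because $X$ and $D_1$ are smooth over $S$.

Fix a chart and put $h=h_1\cdots h_m$. Over $\Spec A[1/h]$, the sheaf of sets underlying $\sF$ is represented by the spectrum of a finite \'etale $A[1/h]$-algebra $B$, of some rank $q$. If $\sF$ is zero there, all conductors on the chart vanish and Propositions \ref{inequality} and \ref{generic} below are trivial, so we exclude this case. Choose a finite non-empty set $\Sigma$ of generators of the $A[1/h]$-algebra $B$. After multiplying them by a power of $h$, we may assume that they are \emph{integral over $A$}.

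\subsection{}
Fix $\theta\in\{1,x_1\}$. As $B$ is \'etale over $R[x]$, we have the maps $\partial_\alpha:B\to B$ of \ref{taylor}. Let $\xi$ be a place centered in the chart. Since $v_\xi(\theta)\in\{0,1\}$, the field $K_\xi$ falls under \ref{local}, with $r_0=1-v_\xi(\theta)$. We put
\[
\gamma_\xi=\rc_\xi\ \text{ if }v_\xi(\theta)=0,\qquad\gamma_\xi=\rlc_\xi\ \text{ if }v_\xi(\theta)=1,
\]
so that $\gamma_\xi\geq1-v_\xi(\theta)$. Let $\sigma$ run through $\Hom_A(B,\Omega_\xi)$. As a $G_{K_\xi}$-set, this is the stalk of $\sF|_{K_\xi}$. For $b\in B$ and $N\geq0$, define
\[
w_\xi(b)=\min_\sigma v_\xi(\sigma b),\qquad u_\xi(N)=\min_{b\in\Sigma,\ |\alpha|=N}w_\xi(\partial_\alpha b).
\]
With the notation of \ref{tate} over $\Omega_\xi$, we have
\begin{equation}\label{uv}
u_\xi(N)+rN=\min_{b\in\Sigma,\ \sigma}v_r\bigl(\tau_\sigma(b)_N\bigr).
\end{equation}
Let $Z^q+a_1Z^{q-1}+\dots+a_q$ be the characteristic polynomial of an element $b\in B$ over $A[1/h]$. Its roots in $\Omega_\xi$ are the $\sigma b$, so its Newton polygon gives
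\begin{equation}\label{newton}
w_\xi(b)=\min_{1\leq\nu\leq q}\frac{v_\xi(a_\nu)}{\nu}\ \in\ \frac1{q!}\mathbb Z\cup\{\infty\}.
\end{equation}

\begin{lemma}\label{formula}
Let $\xi$ be a place centered in the chart.
\begin{itemize}\itemsep=0.2cm
\item[(1)] For a rational number $r>1-v_\xi(\theta)$, we have
\[
r>\gamma_\xi\iff\tau_\sigma(\Sigma)\subseteq\cT_r\text{ for all }\sigma\iff u_\xi(N)+rN\to\infty.
\]
\item[(2)] The number $\gamma_\xi$ is the least $\gamma\geq1-v_\xi(\theta)$ such that $u_\xi(N)\geq-\gamma N$ for all $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $K_\xi$-algebra $L=B\otimes_AK_\xi$ is generated by $\Sigma$, and $B\to L$ commutes with Taylor expansion. By \eqref{base}, the inclusion $\tau_\sigma(\Sigma)\subseteq\cT_r$ is thus equivalent to $\tau_\sigma(L)\subseteq\cT_r$. The first equivalence now follows from Proposition \ref{criterion} and \eqref{defcond}. The second follows from \eqref{uv}.

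(2) Let $r>\gamma_\xi$ be rational and let $b\in\Sigma$. The series $\tau_\sigma(b)$ lies in $\cT_r$ by (1). It is integral over $\tau(\sO_{K_\xi})$, on which the valuation $v_r$ is non-negative by \eqref{base}. Hence $v_r(\tau_\sigma(b))\geq0$, and \eqref{uv} gives $u_\xi(N)\geq-rN$ for all $N$. Letting $r$ decrease to $\gamma_\xi$, we see that $\gamma_\xi$ has the stated property. If $\gamma$ also has it, then $u_\xi(N)+rN\to\infty$ for every rational $r>\gamma$, so $\gamma\geq\gamma_\xi$ by (1).
\end{proof}

For $1\leq i\leq m$, we fix a place $\xi_i$ over $\eta$ centered at the generic point of $D_i$. Thus $\rc_{\xi_i}=\rc_i$ and $\rlc_{\xi_i}=\rlc_i$.

\begin{lemma}\label{specialize}
Let $N\geq0$.
\begin{itemize}\itemsep=0.2cm
\item[(1)] For every place $\xi$ centered at $z$, we have $u_\xi(N)\geq\sum_{i=1}^mu_{\xi_i}(N)$.
\item[(2)] If $m=1$, there is a non-empty open subset of $D_1\cap\Spec A$, depending on $N$, such that $u_\xi(N)=u_{\xi_1}(N)$ for every place $\xi$ centered in it.
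\end{itemize}
\end{lemma}

\begin{proof}
Write a non-zero $a\in A[1/h]$ as $a'h_1^{n_1}\cdots h_m^{n_m}$, where $n_i\in\mathbb Z$ and $a'\in A$ lies in none of the prime ideals $h_iA$. For every place $\xi$ centered in the chart, \ref{places} gives
\[
v_\xi(a)=v_\xi(a')+\sum_{i\in I(\xi)}n_i.
\]
Here $v_\xi(a')\geq0$, with equality if $a'$ does not vanish at the center of $\xi$. In particular $v_{\xi_i}(a)=n_i$.

If $\xi$ is centered at $z$, it follows that $v_\xi(a)\geq\sum_iv_{\xi_i}(a)$ for all $a\in A[1/h]$. By \eqref{newton}, we get $w_\xi(b)\geq\sum_iw_{\xi_i}(b)$ for all $b\in B$, which gives (1).

By \eqref{newton} again, $u_\xi(N)$ is determined by the valuations $v_\xi(a)$ of finitely many non-zero elements $a\in A[1/h]$ that do not depend on $\xi$. To obtain (2), remove from $D_1$ the zeros of the corresponding elements $a'$.
\end{proof}

\begin{proposition}\label{inequality}
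Let $\xi$ be a place, and write $I(\xi)=\{1,\dots,m\}$. Then
\[
\rc_\xi\leq\rc_1+\rc_2+\dots+\rc_m\qquad\text{and}\qquad\rlc_\xi\leq\rlc_1+\rc_2+\dots+\rc_m.
\]
\end{proposition}

\begin{proof}
Take a chart at the center of $\xi$, and put $\gamma=\sum_i\gamma_{\xi_i}$. Since $v_{\xi_1}(\theta)=v_\xi(\theta)$, we have $\gamma\geq\gamma_{\xi_1}\geq1-v_\xi(\theta)$. Lemma \ref{specialize}(1), together with Lemma \ref{formula}(2) at the places $\xi_i$, gives
\[
u_\xi(N)\geq\sum_{i=1}^mu_{\xi_i}(N)\geq-\gamma N\qquad\text{for all }N.
\]
Hence $\gamma_\xi\leq\gamma$, by Lemma \ref{formula}(2) at $\xi$. This is the first inequality when $\theta=1$, and the second when $\theta=x_1$.
\end{proof}

\begin{proposition}\label{generic}
Each $D_i$ has a non-empty open subset $D_i^\circ$, disjoint from the other components of $D$, such that $\rc_\xi\geq\rc_i$ and $\rlc_\xi\geq\rlc_i$ for every place $\xi$ centered in $D_i^\circ$.
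\end{proposition}

\begin{proof}
Say $i=1$, and take a chart at the generic point of $D_1$, so that $m=1$. Fix $\theta\in\{1,x_1\}$ and put $\gamma=\gamma_{\xi_1}$. It suffices to prove $\gamma_\xi\geq\gamma$ for all $\xi$ centered in some non-empty open subset of $D_1\cap\Spec A$, since we can then intersect the subsets found for the two values of $\theta$. The number $r_0=1-v_\xi(\theta)$ is the same for all places centered in the chart, and $\gamma_\xi\geq r_0$. So we may assume $\gamma>r_0$.

Being \'etale over the domain $R[x]$, the ring $B$ embeds in a finite algebra over the fraction field of $R[x]$. Hence every $b\in\Sigma$ satisfies $\Phi_b(x,b)=0$ for some non-zero $\Phi_b\in R[x,Z]$. Let $d$ bound the total degrees of the $\Phi_b$.

Consider the sequence $\delta(N)=u_{\xi_1}(N)+\gamma N$. By Lemma \ref{formula}, it is non-negative and does not tend to $\infty$. Its finite values lie in a discrete subgroup of $\mathbb R$, by \eqref{newton} and the rationality of $\gamma$. So $\lambda=\liminf\delta(N)$ is finite, is attained infinitely often, and is eventually a lower bound. We can thus fix integers $N_0\geq1$ and $N_1>dN_0$ such that
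\begin{equation}\label{liminf}
\delta(N)\geq\lambda\ \text{ for all }N>N_0,\qquad\text{and}\qquad\delta(N_1)=\lambda.
\end{equation}
There is a non-empty open subset of $D_1\cap\Spec A$ such that, for every place $\xi$ centered in it,
\begin{itemize}\itemsep=0.1cm
\item[(a)] $u_\xi(N)=u_{\xi_1}(N)$ for all $N\leq N_1$;
\item[(b)] every $\Phi_b$ has a coefficient whose image in $\Omega_\xi$ is non-zero.
\end{itemize}
Indeed, (a) is provided by Lemma \ref{specialize}(2), and for (b) we invert finitely many non-zero elements of $R$.

Suppose that such a place has $\gamma_\xi<\gamma$. By (a), \eqref{uv} and \eqref{liminf}, there are $b\in\Sigma$ and $\sigma\in\Hom_A(B,\Omega_\xi)$ such that $F=\tau_\sigma(b)$ satisfies $v_\gamma(F_{N_1})=\lambda$. By Lemma \ref{formula}(1), we have $F\in\cT_\gamma$. Moreover, $F$ is a root of
\[
\Phi_b(x_1+\theta T_1,\,x_2+T_2,\dots,x_n+T_n,\,Z)\in\Omega_\xi[T,Z].
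\]
This polynomial has total degree at most $d$. It is non-zero by (b), because $\theta\neq0$ in $\Omega_\xi$ and so the substitution is invertible. Lemma \ref{gap} yields $N'$ with $N_0<N'\leq dN_0<N_1$ and $v_\gamma(F_{N'})<\lambda$. By (a) and \eqref{uv},
\[
\delta(N')=u_\xi(N')+\gamma N'\leq v_\gamma(F_{N'})<\lambda,
\]
which contradicts \eqref{liminf}.
\end{proof}

\subsection{}\textbf{Proof of Theorem \ref{main}.}
Proposition \ref{inequality} and \eqref{clc} give \eqref{goal} at every place. This proves (i) and (ii) for all $s\in S$.

Let $D^\circ$ be the union of the subsets $D_i^\circ$ of Proposition \ref{generic}. It is open in $D$, and $D^\circ_\eta$ is dense in $D_\eta$. The set of $s\in S$ such that $D_s^\circ$ is dense in $D_s$ is constructible \cite[9.5.3]{EGA}, so it contains an open neighborhood $V$ of $\eta$. Any place $\xi$ over a point of $V$ is centered in some $D_i^\circ$. Then $I(\xi)=\{i\}$, and Propositions \ref{inequality} and \ref{generic} give $\rc_\xi=\rc_i$ and $\rlc_\xi=\rlc_i$. Hence both inequalities \eqref{goal} are equalities over $V$.\hfill$\Box$

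\begin{corollary}
In the situation of \ref{setting}, suppose that $I$ has one element and that every fiber $D_s$ is irreducible. Then the conductor and the logarithmic conductor of $\sF|_{U_s}$ along $D_s$ are constructible and lower semi-continuous functions of $s\in S$.
\end{corollary}

\begin{proof}
Let $S'\subseteq S$ be closed and irreducible. The map $D_{S'}\to S'$ is open with irreducible fibers, so $D_{S'}$ is irreducible and Theorem \ref{main} applies over $S'$. Each of the two functions is therefore bounded on $S'$ by its value at the generic point of $S'$, and takes this value on a dense open subset of $S'$. By noetherian induction it is constructible. Its sublevel sets are constructible and stable under specialization, hence closed.
\end{proof}

\begin{thebibliography}{BGR}

\bibitem[AS]{AS}
A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920; arXiv:math/0010103.

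\bibitem[An]{An}
Y. Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. \textbf{170} (2007), 147--198.

\bibitem[BDV]{BDV}
F. Baldassarri and L. Di Vizio, \emph{Continuity of the radius of convergence of $p$-adic differential equations on Berkovich analytic spaces}, arXiv:0709.2008.

\bibitem[Be]{Be}
A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. \textbf{22} (2016), 1797--1819.

\bibitem[BGR]{BGR}
S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem[EGA]{EGA}
A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[H19]{H19}
H. Hu, \emph{Logarithmic ramifications of \'etale sheaves by restricting to curves}, Int. Math. Res. Not. (2019).

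\bibitem[H23]{H23}
H. Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, J. Reine Angew. Math. (2023); arXiv:2102.06105.

\bibitem[HT]{HT}
H. Hu and J.-B. Teyssier, \emph{Semi-continuity for conductor divisors of \'etale sheaves}, arXiv:2502.11063.

\bibitem[HY]{HY}
H. Hu and E. Yang, \emph{Semi-continuity for total dimension divisors of \'etale sheaves}, Internat. J. Math. \textbf{28} (2017), no.~1.

\bibitem[Ke]{Ke}
K. S. Kedlaya, \emph{Swan conductors for $p$-adic differential modules, I: A local construction}, Algebra Number Theory \textbf{1} (2007), 269--300; arXiv:math/0611835.

\bibitem[La]{La}
G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 173--219.

\bibitem[S09]{S09}
T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009), 769--829; arXiv:0705.2799.

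\bibitem[S17]{S17}
T. Saito, \emph{Wild ramification and the cotangent bundle}, J. Algebraic Geom. \textbf{26} (2017), 399--473; arXiv:1301.4632.

\bibitem[X]{X}
L. Xiao, \emph{On ramification filtrations and $p$-adic differential modules, I: equal characteristic case}, Algebra Number Theory \textbf{4} (2010), 969--1027; arXiv:0801.4962.

\end{thebibliography}

\end{document}
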